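\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\sF}{\mathscr F}
\newcommand{\Ct}{\widetilde C}
\newcommand{\bG}{\mathbf G}
\newcommand{\bS}{\mathbf S}
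\newcommand{\bV}{\mathbf V}
\newcommand{\PE}{\mathcal P^E}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\re}{\operatorname{Re}}

\title{Rational structures for arbitrary $E$-operators\\ and the ring of $E$-periods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Snodgrass constructed a cyclotomic structure on the rapid decay cohomology of pullbacks of an $E$-operator whose exponents lie in an open half-plane. We determine what holds without this hypothesis. A rational structure on the solutions extends functorially to rapid decay cohomology if and only if the solutions lying in $\CC[z^\QQ,\log z]$ form a rational subspace. The existence statement generalises to all connections on all curves. Every $E$-operator over a number field $k$ yields a canonical structure over $k(\zeta)[2\pi i]$, and an example shows that neither $k$ nor $2\pi i$ can be omitted. Finally, we prove that the ring of $E$-periods is generated by $E$-values, $G$-values, Gamma values at rational points and Euler's constant.
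\end{abstract}

\tableofcontents

\section{Introduction}

In this paper, we replace the half-plane hypothesis in the main theorem of \cite{Sn} by a necessary and sufficient condition. We also compute the ring of $E$-periods introduced there.

Let $\Psi$ be an $E$-operator over a number field $k\subset\CC$. Let $L$ be its local system of solutions on $\Gm$, and $\cE$ the companion connection, whose horizontal sections are $L$. Andr\'e \cite[Th\'eor\`eme 4.3]{An00} showed that $L$ has a basis
\begin{equation}\label{eq:basis}
(F_1,\dots,F_n)\,z^{\Gamma_0},
\end{equation}
with $E$-functions $F_j$ and a triangular rational matrix $\Gamma_0$. If $\Gamma_0$ is in Jordan form, multiplying the basis vectors by suitable powers of $2\pi i$ gives a structure on $L$ over a cyclotomic field $\QQ(\zeta)$ \cite[\S6.1]{Sn}. We call it an \emph{Andr\'e structure}. The formal solutions at infinity involve finitely many exponentials $e^{\lambda z}$, and the numbers $\lambda$ are the \emph{exponents} of $\Psi$.

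Suppose that the exponents lie in an open half-plane bounded by a line through $0$. Snodgrass \cite[Thms. 1.1 and 6.2]{Sn} proves that a $K$-structure on $L$ then induces one on the rapid decay cohomology $H^i_{rd}(X,Y,f^*\cE)$, for every $f:X\to\Gm$ and closed $Y\subset X$. The hypothesis excludes the operators of Bessel (exponents $\pm i$) and Kummer (exponents $0,1$).

Any single complex vector space has a $K$-structure, so the content of such a theorem lies in its compatibilities. We isolate the two most basic ones, both of which hold in \cite{Sn}.

\begin{definition}\label{def:ext}
Let $L_K$ be a structure on $L$ over a subfield $K\subset\CC$. An \emph{extension of $L_K$ to rapid decay cohomology} is a choice of $K$-structures on all the groups $H^i_{rd}(X,Y,f^*\cE)$ such that:
\begin{enumerate}[(i)]
\item pullback along any morphism of triples $(X,Y,f)$ is defined over $K$;
\item if $f$ is constant with value $z$, the structure is $H^i(X,Y;\QQ)\otimes L_{K,z}$.
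\end{enumerate}
\end{definition}

Call a solution \emph{elementary} if it lies in $\cN:=\CC[z^\QQ,\log z]$, and let $L^{el}\subset L$ be the local system of elementary solutions.

\begin{theorem}[See \S\S\ref{sec:rational}--\ref{sec:example}]\label{thm:main}
Let $\Psi$ be an arbitrary $E$-operator over $k$.
\begin{enumerate}[(a)]
\item A $K$-structure on $L$ extends to rapid decay cohomology if and only if $L^{el}$ is defined over $K$. In particular, every Andr\'e structure extends if $\Psi$ has no non-zero elementary solution, or if $\cE$ is irreducible over $\CC$.
\item If $0$ is not an exponent, each generic direction at infinity determines a canonical extension, functorial in $(\cE,L_K)$. Under the half-plane hypothesis, a direction in which all $e^{\lambda z}$ grow gives the structure of \cite{Sn}.
\item With no hypothesis, $H^i_{rd}(X,Y,f^*\cE)$ has a canonical structure over $k(\zeta)[2\pi i]$, for a root of unity $\zeta$ depending on $\Psi$ and the triple. It involves no choice of basis or direction, and is functorial in the triple and in $\cE$.
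\item For every $k$ there is an $E$-operator over $k$ for which no $K$-structure on $L$ extends, unless $K\supset k(2\pi i)$.
\end{enumerate}
\end{theorem}

By (d), a functorial cyclotomic structure does not exist for every $E$-operator, and neither does one over $\Qb$. The existence statement in (a) holds for connections of arbitrary slopes on arbitrary curves (Theorem \ref{thm:exist}).

The purpose of these structures in \cite{Sn} is to define the ring $\PE$ of $E$-periods. Let $\bG$ be the ring of values at algebraic points of analytic continuations of $G$-functions, and $\gamma$ Euler's constant. Following Fischler and Rivoal \cite{FR16,FR18}, put
\[
\bS=\bG\big[\gamma,\ \Gamma(a):a\in\QQ\cap(0,1)\big],\qquad \bV=\bS[E\text{-values}].
\]

\begin{theorem}[See \S\ref{sec:periods}]\label{thm:periods}
We have $\PE=\bV$. The same ring is obtained if one also admits all $E$-operators with non-zero exponents, with Andr\'e structures extended as in Theorem \ref{thm:main}(b).
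\end{theorem}

Let $R$ be defined like $\bV$, with classical periods in place of $\bG$. Snodgrass shows that $R\subset\PE$ and asks whether equality holds \cite[\S7]{Sn}. By Theorem \ref{thm:periods}, equality is equivalent to $\bG\subset R$.

\subsection{Overview of this article}

Rapid decay cohomology is computed by the sheaf $L^{mod}\subset L$ of sections of moderate growth. The quotient $L/L^{mod}$ lives on the circle at infinity, and the map onto it involves the Stokes constants. However, this quotient is only ever tested against local systems. We may therefore replace it by a local system $I$ of infinite rank, that is, by a module over $\CC[T^{\pm1}]$.

The key point is that $I$ is an injective module. An embedding of $L/L^{el}$ into it is unique up to an automorphism of $I$, so the Stokes constants can be absorbed by such an automorphism. The only remaining obstruction is the position of $L^{el}$ in $L$. For part (c), we identify $I$ with a space of solutions of inhomogeneous equations, which is defined over $k$ by expansion at the origin.

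\subsection{Comparison with previous work}

Hien \cite{Hi} and Fres\'an, Sabbah and Yu \cite{FSY} obtain rational structures when the growth conditions themselves are defined over $K$. With the basis \eqref{eq:basis}, this brings the Stokes constants into $K$. Snodgrass avoids them under the half-plane hypothesis. For non-zero exponents, he also announces without proof a non-canonical comparison with relative cohomology \cite[Rem. 2.16]{Sn}. Our Proposition \ref{prop:direction} is a functorial form of that comparison. The exponent $0$ is not treated in \cite{Sn}.

Lemma \ref{lem:irr} is classical and goes back to Malgrange and Deligne, see \cite{Ma,Sa}. Inhomogeneous solutions like those in \S\ref{sec:canonical}, and their relation to Gamma factors, appear in \cite{FR18,BV}. The linear algebra of \S\ref{sec:example} is a thickening of Birkhoff's family of subgroups \cite{Bi}, see also \cite{RS}. Theorem \ref{thm:periods} relies on the work of Fischler and Rivoal on connection constants. For $\Psi=\partial-1$, the sharper statement that the periods lie in $R$ has been announced by Fres\'an and Jossen, see \cite[\S7]{Sn}.

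\subsection*{Outline of structure}

Section \ref{sec:curves} constructs the module $I$. Section \ref{sec:rational} proves parts (a) and (b) of Theorem \ref{thm:main}, and Sections \ref{sec:canonical} and \ref{sec:example} prove (c) and (d). Section \ref{sec:periods} computes $\PE$. Section \ref{sec:conclusion} records what remains open.

\subsubsection*{Notation and conventions}

A \emph{triple} over a curve $C$ consists of a variety $X$, a closed subvariety $Y$ and a morphism $f:X\to C$. Morphisms of triples are morphisms of pairs over $C$. Sheaves are taken in the analytic topology. For $A\subset Z$ closed, $\sF_{[Z,A]}$ is the extension by zero of $\sF|_{Z\setminus A}$. We identify local systems on a circle with modules over $\Lambda=\CC[T^{\pm1}]$, where $T$ is the monodromy. The dual of $\cE$ is the connection of the adjoint of $\Psi$, which is again an $E$-operator.

\section{Connections on curves}\label{sec:curves}

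In this section, $\cE$ is any algebraic connection on a smooth complex curve $C$.

\subsection{Rapid decay cohomology}

Let $j:C\to\Ct$ be the compactification by one circle $S_p$ at each puncture $p$. Let $L$ be the local system of horizontal sections, extended to $\Ct$, and $L^{mod}$ its subsheaf of sections of moderate growth. For a triple over $C$, set
\[
\sF_{X,Y}=Rj_*Rf_*\QQ_{[X,Y]}.
\]
Near each $S_p$, the cohomology sheaves of this complex are local systems of finite rank. They are quasi-unipotent by the monodromy theorem. For a bounded complex $G$ on $\Ct$, write $\HH^i(G)=H^i(\Ct,G\otimes_\QQ\sF_{X,Y})$. We use the description
\begin{equation}\label{eq:rd}
H^i_{rd}(X,Y,f^*\cE)=\HH^i(L^{mod}).
\end{equation}

To compare it with the usual one, let $X$ be smooth, with a compactification to which $f$ extends and in which $Y$ and the boundary form a normal crossings divisor. On the real blow-up $\tilde f:\widetilde X\to\Ct$, rapid decay cohomology is $H^i(\widetilde X,\widetilde Y;\tilde f^{-1}L^{mod})$, see \cite{Hi} and \cite[\S2.3.1]{Sn}. Since $\tilde f$ is proper and $R\tilde f_*\QQ_{[\widetilde X,\widetilde Y]}=\sF_{X,Y}$, the projection formula gives \eqref{eq:rd}. For other triples, \eqref{eq:rd} is our definition. It agrees with \cite[Defn. 2.14]{Sn} by Proposition \ref{prop:direction} below.

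Call a morphism of complexes a \emph{weak equivalence} if it induces isomorphisms on all $\HH^i$ for all triples. Cohomology on the compact space $\Ct$ commutes with filtered colimits. Hence, for a subring $K\subset\CC$ and a complex $G$ of sheaves of $K$-modules,
\begin{equation}\label{eq:scalars}
\HH^i(G\otimes_K\CC)=\HH^i(G)\otimes_K\CC .
\end{equation}

\subsection{The irregularity module}

Fix a puncture $p$, and put $S=S_p$ and $Q=Q_p=(L/L^{mod})|_S$. Let $r=\chi(S,Q)$. This is the irregularity of $\cE$ at $p$.

\begin{lemma}\label{lem:irr}
For any local system $\sF$ of finite rank on $S$, we have $H^1(S,Q\otimes\sF)=0$ and $\dim H^0(S,Q\otimes\sF)=r\operatorname{rk}\sF$.
\end{lemma}

\begin{proof}
As $Q$ is constructible, $\chi(S,Q\otimes\sF)=r\operatorname{rk}\sF$, so it suffices to prove the vanishing. Tensoring $\cE$ near $p$ with the regular connection attached to $\sF$ replaces $Q$ by $Q\otimes\sF$. We may thus assume $\sF=\CC$.

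By Verdier duality, $H^1(S,Q)^\vee=\Hom(Q,\CC_S)$. An element $\phi$ of this space is a single-valued horizontal section of $\cE^\vee$ that kills $L^{mod}$. By the Hukuhara--Turrittin theorem, near any direction $L$ has a basis $y_j=e^{\varphi_j}h_j$, where the $\varphi_j$ are Puiseux polar parts and the matrix $(h_j)$ and its inverse are moderate. If $e^{-\varphi_j}$ does not decay rapidly near this direction, then $y_j$ is moderate in some arbitrarily close direction, so $\phi(y_j)=0$. Expanding $\phi$ in the dual basis, we see that it decays rapidly in every direction. Being holomorphic and single-valued, it is zero.
\end{proof}

Let $u:\RR\to S$ be the universal cover, and consider the $\Lambda$-module $\widehat I=\Gamma(\RR,u^{-1}Q)$. Let $\Omega\subset\CC^\times$ consist of the roots of unity and the eigenvalues of $T$ on $L|_S$.

\begin{definition}
The \emph{irregularity module} $I_p$ is the sum of the generalised eigenspaces of $T$ on $\widehat I$ with eigenvalues in $\Omega$. We write $L_p^{reg}\subset L|_S$ for the local system of sections all of whose branches are moderate in all directions.
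\end{definition}

Viewing $I_p$ as a local system on $S$, we obtain a factorisation $L|_S\to I_p\to Q_p$. By definition, the first map has kernel $L_p^{reg}$.

\begin{proposition}\label{prop:I}
\leavevmode
\begin{enumerate}[(a)]
\item The $\Lambda$-module $I_p$ is divisible, and $\dim\ker(T-c\mid I_p)=r$ for every $c\in\Omega$.
\item The following map of complexes in degrees $0,1$ is a weak equivalence:
\[
\Big[L\to\bigoplus_pI_p\Big]\longrightarrow\Big[L\to\bigoplus_pQ_p\Big]\simeq L^{mod}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
For a finite-dimensional $\Lambda$-module $N$, we have
\begin{equation}\label{eq:rep}
\Hom_\Lambda(N,\widehat I)=(\widehat I\otimes N^\vee)^T=H^0(S,Q\otimes N^\vee).
\end{equation}
By Lemma \ref{lem:irr}, this is exact in $N$ and has dimension $r\dim N$. Taking $N=\Lambda/(T-c)$ gives the dimension of the eigenspace.

Let $x\in I_p$ be killed by $a\in\Lambda\setminus\{0\}$, and let $b\in\Lambda\setminus\{0\}$. By exactness, the map $\Lambda/a\to\widehat I$ sending $1$ to $x$ extends along the injection $b:\Lambda/a\to\Lambda/ab$. So $x$ is divisible by $b$ in the torsion submodule of $\widehat I$, and hence in its direct summand $I_p$. This proves (a).

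For (b), by truncation of $\sF_{X,Y}|_S$ it suffices to show that
\[
R\Gamma(S,I_p\otimes\sF)\to R\Gamma(S,Q\otimes\sF)
\]
is an isomorphism for every quasi-unipotent $\sF$ of finite rank. In degree $0$ this is \eqref{eq:rep}. In degree $1$ the target vanishes by Lemma \ref{lem:irr}. The source is $\operatorname{Ext}^1_\Lambda(\sF^\vee,I_p)$, which vanishes because divisible modules over a principal ideal domain are injective.
\end{proof}

\section{Extending a rational structure to RD cohomology}\label{sec:rational}

\subsection{The criterion}

Definition \ref{def:ext} makes sense over any curve.

\begin{theorem}\label{thm:exist}
Let $\cE$ be any algebraic connection on a smooth curve, and $L_K$ a structure on $L$ over a field $K\subset\CC$. If $L_p^{reg}$ is defined over $K$ for each puncture $p$, then $L_K$ extends to rapid decay cohomology. The extension can be chosen compatible with connecting homomorphisms, cup products with $H^*(X,\QQ)$, and the natural map to $H^i(X,Y;f^{-1}L)$.
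\end{theorem}

\begin{proof}
Fix $p$, and put $\Lambda_K=K[T^{\pm1}]$. The module $N=(L|_{S_p})/L_p^{reg}$ has a $K$-form
\[
N_K\simeq\Lambda_K/d_1\oplus\dots\oplus\Lambda_K/d_e,
\]
with non-units $d_1\mid\dots\mid d_e$. A root of $d_1$ has an $e$-dimensional eigenspace on $N$. Since $N$ embeds in $I_p$, Proposition \ref{prop:I}(a) gives $e\le r$.

Let $\Sigma\subset\Lambda_K$ be the multiplicative set generated by the characteristic polynomial of $T$ on $L|_{S_p}$ and all $T^m-1$ with $m\geq1$. Put $J_K=\Sigma^{-1}\Lambda_K/\Lambda_K$. Each $\Lambda_K/d_j$ embeds in $J_K$, so $N_K$ embeds in $J_K^r$. The module $J=J_K\otimes_K\CC$ is divisible and torsion. Its set of eigenvalues is $\Omega$, and each eigenspace is a line.

We now have two embeddings of $N$ into injective modules, namely $I_p$ and $J^r$. Each extends to the injective hull of $N$, which splits off. The two complements are divisible torsion modules whose eigenspaces have the same finite dimensions. By the classification of divisible modules over a principal ideal domain, they are isomorphic. Hence there is an isomorphism $J^r\simeq I_p$ compatible with the embeddings of $N$.

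This gives a $T$-stable $K$-form $I_{p,K}$ of $I_p$ that contains the image of $L_K$. It is chosen once, independently of the triple. Set
\[
H^i_{rd}(X,Y,f^*\cE)_K=\HH^i\Big(\Big[L_K\to\bigoplus_pI_{p,K}\Big]\Big).
\]
This is a $K$-structure by \eqref{eq:scalars} and Proposition \ref{prop:I}(b). Pullbacks, connecting homomorphisms and cup products are induced by morphisms between the complexes $\sF_{X,Y}$ and their shifts, so they preserve it. The map to $H^i(X,Y;f^{-1}L)$ is induced by the projection onto $L_K$. It is an isomorphism when $f$ is constant, which gives condition (ii).
\end{proof}

The hypothesis is automatic if, at each puncture, $\cE$ is regular or has no non-zero regular subconnection. This covers the Airy and Kloosterman connections, for example.

Now let $\cE$ come from an $E$-operator. It is regular at $0$, so $Q_0=0$. Moreover $L^{reg}_\infty=L^{el}$. Indeed, a solution is a finite sum $\sum z^q(\log z)^lh_{q,l}(z)$ with $0\le q<1$ and $h_{q,l}\in\mathcal O(\CC)[1/z]$, and each $h_{q,l}$ is an $\cN$-linear combination of its branches. If all branches are moderate at infinity, the $h_{q,l}$ are therefore Laurent polynomials. The converse is clear.

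In particular, $L^{el}$ comes from a subconnection, so it is $0$ or $L$ when $\cE$ is irreducible. The next proposition completes the proof of Theorem \ref{thm:main}(a).

\begin{proposition}\label{prop:converse}
Let $\cE$ come from an $E$-operator. If $L_K$ extends to rapid decay cohomology, then $L^{el}$ is defined over $K$. It suffices to have the extension on triples defined over $\QQ$ with $X$ smooth.
\end{proposition}

\begin{proof}
Choose $m,n\geq1$ such that $(T^m-1)^{n+1}$ kills $L$. Let $Z=\Gm\times\mathbb A^1$, and for $w\in\Gm$ let $Z_w=\{(1,0),(w,1)\}$. The cohomology of $(Z,Z_w)$ is concentrated in degree $1$. As $w$ varies, it forms a unipotent local system $\mathscr K$ of rank $2$. This system is non-trivial, since a path between the two points gains a loop when $w$ circles the origin. Define
\[
X=\Gm\times Z^n,\qquad Y=\{(w,x_1,\dots,x_n):x_j\in Z_w\text{ for some }j\},\qquad f=w^m .
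\]
By the K\"unneth formula, $\sF_{X,Y}=\sF[-n]$, where $\sF$ is the direct image of $\mathscr K^{\otimes n}$ under $w\mapsto w^m$. The summand $\operatorname{Sym}^n\mathscr K$ shows that $\sF^\vee\otimes\CC$ has $\Lambda/(T^m-1)^{n+1}$ as a direct summand. We have
\[
H^n_{rd}(X,Y,f^*\cE)=\Hom(\sF^\vee,L^{mod})=\Hom(\sF^\vee,L^{el}),
\]
and by the choice of $m$ and $n$ the images of these homomorphisms span $L^{el}$.

Restriction to the fibre over $1$ embeds this group in $\Hom(\sF_1^\vee,L_1)$. By (i) and (ii), its image is spanned by maps sending $\sF_1^\vee$ into $L_{K,1}$. Thus $L^{el}_1$ is spanned by vectors of $L_{K,1}$.
\end{proof}

\subsection{Non-zero exponents}

Let $\cE$ be a connection on $C=\Gm$, regular at $0$ and of exponential type at $\infty$, with all exponents non-zero. Identify $S=S_\infty$ with the unit circle. Call $\sigma\in S$ \emph{generic} if $\lambda\sigma$ and $(\lambda-\lambda')\sigma$ are non-real for all exponents $\lambda$ and all $\lambda'\neq\lambda$. Let $A$ be the closed half-circle centred at $\sigma$.

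\begin{proposition}\label{prop:direction}
For generic $\sigma$, the inclusions
\begin{equation}\label{eq:zigzag}
L^{mod}\longleftarrow L^{mod}_{[\Ct,A]}\longrightarrow L_{[\Ct,A]}\longrightarrow L_{[\Ct,\sigma]}
\end{equation}
are weak equivalences. Consequently, for $z\in\Gm$ close to the boundary point $\sigma$, there is an isomorphism
\[
H^i_{rd}(X,Y,f^*\cE)\simeq H^i\big(X,Y\cup f^{-1}(z);f^{-1}L\big),
\]
functorial in $\cE$ and in the triple.
\end{proposition}

\begin{proof}
Let $U_\lambda\subset S$ be the open half-circle $\re(\lambda z)<0$. The Stokes decomposition (\cite[Ch. XII]{Ma}, recalled in \cite[Prop. 2.8]{Sn}) splits $L$ on a neighbourhood of $A$ as $\bigoplus L_\lambda$, in such a way that $L^{mod}$ is the sum of the extensions by zero of the $L_\lambda|_{U_\lambda}$. There is a second such splitting on $S\setminus A$.

The cokernels of the three inclusions are therefore sums of constant sheaves, extended by zero, on the sets
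\[
A\cap U_\lambda,\qquad (S\setminus A)\setminus U_\lambda,\qquad A\setminus\{\sigma\}
\]
respectively. By genericity, $A$ and $U_\lambda$ have no common endpoint. Hence all components of these sets are half-open intervals. On such an interval $\sF_{X,Y}$ has constant cohomology sheaves, and the compactly supported cohomology of a constant sheaf vanishes.
\end{proof}

Taking coefficients in $L_K$ gives the extension in Theorem \ref{thm:main}(b). If all $e^{\lambda z}$ grow at $\sigma$, then $L^{mod}\subset L_{[\Ct,\sigma]}$. This inclusion commutes with \eqref{eq:zigzag}, and it is the map used in \cite[Thm. 2.13]{Sn}. So the two structures agree.

\begin{remark}
Functoriality in $(\cE,L_K)$ is impossible in Theorem \ref{thm:exist} once the exponent $0$ is allowed. Put
\begin{equation}\label{eq:y0}
y_0=e^z\int_0^ze^{-t}t^{-1/2}\,dt .
\end{equation}
Let $\cE_1$ have solutions $e^z,y_0$, and let $\cE_2$ have solutions $e^z,z^{1/2}e^z$. Both have monodromy $\operatorname{diag}(1,-1)$ and no non-zero elementary solution. Using $\QQ(i)\otimes_\QQ\CC=\CC^2$, we get a $\QQ$-structure on the local system of $\cE_1\oplus\cE_2$ that is preserved by the automorphism $(i,-i)$. But $\cE_j$ has irregularity $j$, so $\dim H^1_{rd}(\Gm,\cE_j)=j$. The automorphism thus has trace $-i\notin\QQ$ on cohomology.
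\end{remark}

\section{A canonical structure for every $E$-operator}\label{sec:canonical}

In this section, $\cE$ is any connection on $\Gm$ over $k$ that is regular at $0$ and has quasi-unipotent monodromy. We write $I=I_\infty$, $S=S_\infty$, $\cM=\Gamma(\Gm,\cE)$ and $\nabla=\nabla_{\partial_z}$.

Let $\cN^{an}=\mathcal O(\CC)[z^\QQ,\log z]$, a ring of functions on the universal cover of $\CC^\times$. Let $\cN_k\subset\cN$ and $\cN_k^{an}\subset\cN^{an}$ consist of the functions whose expansions at $0$ have coefficients in $k$. With tensor products over $k[z^{\pm1}]$, define
\[
V_k=\ker(\nabla\mid\cM\otimes\cN_k^{an}),\qquad
I_k=\frac{\{y\in\cM\otimes\cN_k^{an}:\nabla y\in\cM\otimes\cN_k\}}{\cM\otimes\cN_k}.
\]

\begin{lemma}\label{lem:algebraic}
The complexification of $V_k\to I_k$ is canonically and $T$-equivariantly isomorphic to $L\to I$.
\end{lemma}

\begin{proof}
By the theory of regular singularities, $\cE$ has a fundamental matrix in $\mathrm{GL}_n(\cN_k^{an})$. The ring $\cN_k^{an}$ is closed under termwise integration. Variation of constants therefore shows that the numerator of $I_k$ is an extension of $\cM\otimes\cN_k$ by $V_k$, and that $\dim_kV_k=n$. The same holds over $\CC$, so
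\[
V_k\otimes_k\CC=L,\qquad I_k\otimes_k\CC=\ker\big(\nabla\mid\cM\otimes(\cN^{an}/\cN)\big).
\]

Let $\cA\supset\cA^{mod}$ be the sheaves on $S$ of all holomorphic functions on sectors, and of moderate ones. We use three standard facts \cite[Ch. IV]{Ma}, \cite[Chs. 5 and 8]{Sa}: $\nabla$ is surjective on the sheaf $\cM\otimes\cA^{mod}$; the global sections of $\cA^{mod}$ are the meromorphic germs at infinity; and $H^1(S,\cA^{mod})=0$. The first fact and the snake lemma give
\begin{equation}\label{eq:Q}
Q=\ker\big(\nabla\mid\cM\otimes(\cA/\cA^{mod})\big).
\end{equation}
Put $W=\Gamma(\RR,u^{-1}(\cA/\cA^{mod}))$. The other two facts and Laurent expansion give
\[
W^T=\mathcal O(\CC)[1/z]\big/\CC[z^{\pm1}].
\]

Multiplication identifies $W^T\otimes_{\CC[z^{\pm1}]}\cN=\cN^{an}/\cN$ with the quasi-unipotent part of $W$. For injectivity, use the basis $z^q(\log z)^l$ of $\cN$ with $0\le q<1$, separate the values of $q$ by generalised eigenspaces, and apply $T-e^{2\pi iq}$ repeatedly. For surjectivity, let the row $\mathbf w$ be a basis of a finite-dimensional quasi-unipotent submodule. Write $T\mathbf w=\mathbf we^{2\pi iB}$, where $B$ has rational eigenvalues. Then $\mathbf wz^{-B}$ is invariant.

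Taking quasi-unipotent sections of \eqref{eq:Q} over $\RR$ now gives $I=I_k\otimes_k\CC$.
\end{proof}

\begin{theorem}\label{thm:canonical}
Let $m$ be such that the monodromy eigenvalues at infinity of $L$, and of all $R^jf_*\QQ_{[X,Y]}$, are $m$th roots of unity. Then $H^i_{rd}(X,Y,f^*\cE)$ has a canonical structure over $K_m=k(e^{2\pi i/m})[2\pi i]$. These structures are compatible with replacing $m$ by a multiple, with morphisms of connections over $k$, and with all the maps in Definition \ref{def:ext} and Theorem \ref{thm:exist}.
\end{theorem}

\begin{proof}
The spaces $V_k$ and $I_k$ are graded by the class $q\in\QQ/\ZZ$ of the power of $z$. They carry the locally nilpotent $k$-linear operator $N=\partial/\partial\log z$. On the piece of degree $q$, the monodromy is $e^{2\pi iq}\exp(2\pi iN)$. Let $I_k^{(m)}$ be the sum of the pieces with $mq=0$. Then
\[
G_m=\big[V_k\otimes_kK_m\to I_k^{(m)}\otimes_kK_m\big]
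\]
defines a complex of sheaves of $K_m$-modules on $\Ct$, with second term supported on $S$.

If $I'$ is one of the remaining pieces of $I$ and $\sF$ is a cohomology sheaf of $\sF_{X,Y}|_S$, then $T-1$ is invertible on $I'\otimes\sF$. So these pieces contribute no cohomology. By Lemma \ref{lem:algebraic}, Proposition \ref{prop:I} and \eqref{eq:scalars}, $\HH^i(G_m)$ is the required structure. Every step of the construction is functorial.
\end{proof}

\begin{remark}
Lemma \ref{lem:algebraic} shows that $L^{el}$ is the complexification of a graded subspace of $V_k$. By Theorem \ref{thm:exist}, there is thus always an extension over a field $k(\zeta,2\pi i)$ with $\zeta$ independent of the triple. If the solutions of $\Psi$ involve no logarithms, choosing the basis \eqref{eq:basis} adapted to $L^{el}$ gives an Andr\'e structure that extends over $\QQ(\zeta)$.
\end{remark}

\begin{remark}
The structure of Theorem \ref{thm:canonical} differs in general from that of \cite{Sn}. For $\Psi=\partial-1$, the function \eqref{eq:y0} defines an element of $I_\QQ$, and it equals $\sqrt\pi\,e^z$ up to a moderate function near the positive real axis. For $X=\Gm$ and $f=w^2$, the two structures on the anti-invariant line of $H^1_{rd}$ therefore differ by the factor $\sqrt\pi$.
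\end{remark}

\section{An $E$-operator without algebraic structure}\label{sec:example}

We now prove Theorem \ref{thm:main}(d). Write $k=\QQ(a)$. Let $s$ be an indeterminate and $t=s^2$. Consider the $k[s]$-modules
\[
V=\frac{k[s]}{t^6}\,x_1\oplus\frac{k[s]}{t^4}\,x_2\oplus\frac{k[s]}{t^2}\,x_3,\qquad V_0=k[s]v_1+k[s]v_2,
\]
where
\[
v_1=t^2x_1+tx_2+x_3,\qquad v_2=t^2x_2+(a+s)tx_3 .
\]
The first two coordinates show that $V_0=(k[s]/t^4)v_1\oplus(k[s]/t^2)v_2$.

\begin{lemma}\label{lem:linear}
Suppose that $V\otimes_k\CC$ has a $K$-structure for which the subspace $V_0\otimes_k\CC$ and the operator $\nu=2\pi i\,s$ are defined over $K$. Then $K\supset k(2\pi i)$.
\end{lemma}

\begin{proof}
Extend scalars to $\CC$. The kernels and images of powers of $t$ on $V$ and $V_0$ are those of powers of $\nu$, so they are defined over $K$. Hence so is $B=V_0\cap tV$. Its elements are
\[
\alpha tv_1+\beta v_2=\alpha t^3x_1+(\alpha+\beta)t^2x_2+\big(\alpha+(a+s)\beta\big)tx_3,\qquad\alpha,\beta\in\CC[s].
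\]
The coordinates $(\alpha,\beta)$ identify $B/tB$ with $(\CC[s]/s^2)^2$. The four subspaces
\[
tV_0,\qquad B\cap\ker t^2,\qquad B\cap(t^3V+\ker t),\qquad B\cap t^2V
\]
are defined over $K$. Their images in $B/tB$ are
\[
B_1=\{\beta=0\},\quad B_2=\{\alpha=0\},\quad B_3=\{\alpha+\beta=0\},\quad B_4=\{\alpha+(a+s)\beta=0\}.
\]
Thus $B_3$ and $B_4$ are graphs of $K$-rational maps $\phi_3,\phi_4:B_2\to B_1$, with $\phi_3$ invertible. The endomorphism
\[
\phi_3^{-1}\phi_4=a+s=a+\frac{\nu}{2\pi i}
\]
of $B_2\simeq\CC[s]/s^2$ is then defined over $K$. Its trace gives $a\in K$. Since $\nu$ is $K$-rational and non-zero on $B_2$, we also get $2\pi i\in K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(d)]
Choose a $k$-linear projector $\Pi$ of $V$ with kernel $V_0$, and let $\cE'$ be the system
\[
z\,y'=\big(\tfrac12+s+z\Pi\big)y .
\]
It has a fundamental matrix $H(z)z^{1/2+s}$ with $H=\sum H_nz^n$ entire, $H_0=1$ and $(n-\operatorname{ad}s)H_n=\Pi H_{n-1}$. By induction, $H_n$ vanishes on $V_0$ for $n\ge1$. The solution attached to $v\in V_0\otimes\CC$ is therefore $z^{1/2+s}v$, which is elementary. The solution attached to any other $v$ is congruent to $e^zz^{1/2+s}v$ modulo $V_0\otimes\CC$, so it is not moderate. Consequently,
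\begin{equation}\label{eq:pair}
(L',\,L'^{\,reg}_\infty,\,T)\simeq(V\otimes\CC,\ V_0\otimes\CC,\ -e^{\nu}).
\end{equation}

It remains to pass to an $E$-operator. Let $D=k[z]\langle\partial_z\rangle$. The $D$-module $\Gamma(\Gm,\cE'^\vee)$ is holonomic, hence cyclic, say $D/\mathfrak a$. Its solutions form $L'$. It is a successive extension of the modules
\[
D\big/D\big(z(\partial_z-\mu)-\tfrac12\big),\qquad\mu\in\{0,1\}.
\]
Apply the Fourier transform $z\mapsto-\partial_x$, $\partial_z\mapsto x$, denoted by a hat. These modules become modules of rank one with the algebraic solutions $(x-\mu)^{-3/2}$.

Choose a non-zero $\Psi\in\mathfrak a$ such that $\widehat\Psi$ has minimal order. Then $\widehat\Psi$ generates $k(x)\otimes\widehat{\mathfrak a}$. It is thus a product of first order operators with algebraic solutions, and hence a $G$-operator \cite[\S3]{An00}. By definition, $\Psi$ is an $E$-operator.

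The module $\widehat{\mathfrak a}/\widehat D\widehat\Psi$ is holonomic and $k[x]$-torsion. Over $\CC$ it is a direct sum of modules $\widehat D/\widehat D(x-\mu)$, by Kashiwara's equivalence. So $\mathfrak a/D\Psi$ becomes a direct sum of modules $D/D(\partial_z-\mu)$, which have trivial monodromy. It follows that $L'$ is exactly the generalised $(-1)$-eigenspace of $T$ on the solutions $L$ of $\Psi$. Moreover $L'\cap L^{el}=L'^{\,reg}_\infty$, because $\cE'$ is a subconnection of $\cE$.

Suppose that a structure $L_K$ extends. Then $L^{el}$ is defined over $K$ by Proposition \ref{prop:converse}. Hence so are $L'$, $L'\cap L^{el}$ and $\nu=\log(-T|_{L'})$. We conclude by \eqref{eq:pair} and Lemma \ref{lem:linear}.
\end{proof}

\section{The ring of $E$-periods}\label{sec:periods}

Here all triples and de Rham classes are defined over $\Qb$, $X$ is smooth, and $L_K$ is an Andr\'e structure. By \cite[Defn. 6.5]{Sn}, $\PE$ is generated by $(2\pi i)^{-1}$ and the pairings $\langle\omega,c\rangle$ of classes $\omega\in H^i_{dR}(X,Y,f^*\cE)$ with $K$-rational linear forms $c$ on $H^i_{rd}$. It is required that either $f(X)\subset\Gm$ is finite or the half-plane hypothesis holds. In the second case $f$ may take the value $0$ if $\Psi$ is non-singular there. The arguments below apply unchanged to that variant, with $C=\mathbb A^1$ and no powers or logarithms in \eqref{eq:basis}.

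\subsection{Preliminaries}

We use the following known results.
\begin{enumerate}[(F1)]
\item Products of $G$-operators are $G$-operators, and any $\CC$-linear combination of functions $z^q(\log z)^lg(z)$, with $q\in\QQ$ and $g$ a $G$-function, is killed by one. The same holds with $E$ in place of $G$. At every point of $\mathbb P^1(\Qb)$, a $G$-operator has a basis of the form \eqref{eq:basis} with $G$-functions in the local coordinate \cite[\S\S3--6]{An00}.
\item Period functions of one-parameter families of pairs over $\Qb$ are killed by $G$-operators. Indeed, their connections are successive extensions of subquotients of Gauss--Manin connections of smooth proper families, so \cite[Ch. V, Appendix]{An89} applies.
\item The ring $\bG$ contains $\Qb$, $\log\Qb^\times$, $1/\pi$, and the connection constants between the local bases of a $G$-operator \cite{FR14}.
\item An $E$-operator has a basis of formal solutions at infinity with algebraic coefficients. In a generic direction, the matrix relating their Borel sums to \eqref{eq:basis} lies in $\mathrm{GL}_n(\bS)$ \cite[Thm. 3]{FR16}, \cite[\S1]{FR18}.
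\end{enumerate}

Classical periods lie in $\bG$. Indeed, by \cite{Ay}, a period is a power of $2\pi i$ times an integral $\int_{[0,1]^d}h(t)\,dt$, where $h=\sum h_{\mathbf m}t^{\mathbf m}$ is algebraic over $\QQ(t_1,\dots,t_d)$ and holomorphic near the closed unit polydisc. This integral is the value at $1$ of the holonomic series
\[
\int_{[0,1]^d}h(xt)\,dt=\sum_{\mathbf m}\frac{h_{\mathbf m}\,x^{|\mathbf m|}}{(m_1+1)\cdots(m_d+1)},
\]
which is a $G$-function by Eisenstein's theorem.

Let $\cN_E$ be the $\bS$-span of the functions $z^q(\log z)^lF(z)$ with $F$ an $E$-function. It is stable under termwise integration and under $z\mapsto z_0z$ for $z_0\in\Qb^\times$. The coordinates of sections of $L_K^\vee$ lie in $\cN_E$, by Andr\'e's theorem for the adjoint operator.

\begin{lemma}\label{lem:hadamard}
Suppose that $\sum a_nz^n\in\bS[[z]]$ is a $\CC$-linear combination of $E$-functions, and that $\sum b_nz^n$ is a $G$-function. Then $\sum a_nb_n\in\bV$. The same holds with $E$ and $G$ exchanged.
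\end{lemma}

\begin{proof}
Applying a $\Qb$-linear projection $\CC\to\bS$ to the coefficients, we may assume that the combination is $\bS$-linear. The Hadamard product of an $E$-function and a $G$-function is an $E$-function, and we evaluate it at $1$.
\end{proof}

\subsection{Compact cycles and rays}

\begin{lemma}\label{lem:compact}
For any $E$-operator, the pairing of a de Rham class with an ordinary homology class $c\in H_i(X,Y;f^{-1}L_K^\vee)$ lies in $\bV$.
\end{lemma}

\begin{proof}
By resolution of singularities, excision and Jouanolou's trick, we may assume that $X$ is affine and that $Y$ is a simple normal crossings divisor. The de Rham class is then represented by regular forms, with values in $f^*\cE$, on $X$ and on the intersections of components of $Y$. Use a semi-algebraic triangulation, as in \cite[\S12.2]{HMS}. The pairing becomes an $\bS$-linear combination of integrals
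\[
\int_\Delta f^q(\log f)^lF(f)\,\eta .
\]
Here $\Delta$ is a compact semi-algebraic $d$-chain defined over $\Qb\cap\RR$, $\eta$ is a regular $d$-form, and $F$ is an $E$-function.

If powers or logarithms occur, subdivide so that $|f-z_0|<|z_0|$ on $\Delta$ for some $z_0\in\Qb^\times$. Then
\[
\log f=\log z_0+\int_0^1\frac{(f-z_0)\,dv}{z_0+v(f-z_0)} .
\]
Adding variables and adjoining a root of $f$, we reduce to $q=l=0$.

Let $W$ and $W'$ be the Zariski closures of $\Delta$ and $\partial\Delta$. Since $\dim W\le d$ and $\dim W'<d$, every regular $d$-form defines a relative de Rham class on $(W,W')$. The moments $a_n=\int_\Delta f^n\eta$ are therefore periods. For the same reason, for small $x$,
\[
\sum_na_nx^n=\int_\Delta\frac{\eta}{1-xf}
\]
is a period function of the family obtained from $(W,W')$ by removing $\{xf=1\}$. By (F2) and (F1), it is a $\CC$-linear combination of $G$-functions. Lemma \ref{lem:hadamard} gives $\int_\Delta F(f)\eta\in\bV$.
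\end{proof}

For a meromorphic function $\varphi$, let $[\varphi]_b^\kappa$ be the coefficient of $\epsilon^\kappa$ in $\varphi(b+\epsilon)$. The next lemma is an arithmetic form of the classical link between Mellin transforms and Taylor coefficients.

\begin{lemma}\label{lem:recurrence}
Let $\varphi$ be meromorphic on $\CC$ with poles of bounded order. Let $\Phi=\sum_{j\ge0}z^jp_j(z\partial_z)$ be a differential operator, and put $\rho(s)=\sum_jp_j(s-j)\varphi(s-j)$. Fix $b\in\QQ$ and $\kappa\ge0$.
\begin{enumerate}[(a)]
\item If $\Phi$ is an $E$-operator and $\rho=0$, then $\sum_{n\ge0}[\varphi]^\kappa_{b+n}z^n$ is a $\CC$-linear combination of $E$-functions.
\item If $\Phi$ is a $G$-operator and $\rho$ is a polynomial, this series is a $\CC$-linear combination of $G$-functions.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply $\Phi$ to $\sum_{n\ge0}\varphi(b+n+\epsilon)z^{b+n+\epsilon}$. For all but finitely many $n$, the coefficient of $z^{b+n+\epsilon}$ in the result is $\rho(b+n+\epsilon)$. Let $w\in z^b\CC[[z]][\log z]$ be the coefficient of $\epsilon^\kappa$ in the original sum. Then $\Phi w$ lies in $z^b\CC[z,\log z]$ in case (a), and in $z^b\CC[z,(1-z)^{-1},\log z]$ in case (b).

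By (F1), $w$ is killed by an $E$-operator, respectively a $G$-operator. It is therefore a linear combination of the elements of the local basis at $0$. The part of $w$ free of logarithms is $z^b$ times the series in the statement.
\end{proof}

\begin{proposition}\label{prop:ray}
Let $y\in\cN_E$ decay exponentially in a sector around the positive real axis. Let $g=\sum g_nx^n$ be a $G$-function with radius of convergence greater than $1$. Then, for $a\in\QQ$ and $\kappa\geq0$,
\[
\int_1^\infty y(z)\,z^{-a}(\log z)^\kappa\,g(1/z)\,\frac{dz}z\in\bV .
\]
\end{proposition}

\begin{proof}
For $\re s\ll0$, put
\[
M(s)=\int_0^\infty y\,z^{-s}\frac{dz}z,\qquad M_0(s)=\int_0^1y\,z^{-s}\frac{dz}z .
\]
A term $z^q(\log z)^l\sum_mc_mz^m$ of $y$, with $\sum c_mz^m$ an $E$-function, contributes
\begin{equation}\label{eq:M0}
(-1)^l\,l!\sum_m\frac{c_m}{(q+m-s)^{l+1}}
\end{equation}
to $M_0$. Since $M-M_0$ is entire, both functions are meromorphic with poles of bounded order. Expanding $g$, we find that the integral equals
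\[
(-1)^\kappa\kappa!\sum_ng_n\big([M]^\kappa_{a+n}-[M_0]^\kappa_{a+n}\big).
\]
We show that each of the two sums converges to an element of $\bV$.

\emph{The first sum.} For $b\in\QQ$, let $P\in\cN_E$ be the primitive of $y\,z^{-b-1}(\log z)^\kappa$ with no constant term in its expansion at $0$. Comparison with \eqref{eq:M0} gives $P(1)=(-1)^\kappa\kappa!\,[M_0]_b^\kappa$. Hence
\[
(-1)^\kappa\kappa!\,[M]_b^\kappa=\lim_{z\to+\infty}P(z).
\]
The limit is approached exponentially fast in a sector. It is thus the constant term of the asymptotic expansion of $P$ in a generic direction of that sector, and lies in $\bS$ by (F4).

If $\sum z^jp_j(z\partial_z)$ is an $E$-operator killing $y$, integration by parts gives $\sum p_j(s-j)M(s-j)=0$. Lemmas \ref{lem:recurrence}(a) and \ref{lem:hadamard} now show that $\sum g_n[M]^\kappa_{a+n}\in\bV$.

\emph{The second sum.} By \eqref{eq:M0}, it is an $\bS$-linear combination of absolutely convergent double sums
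\[
\sum_mc_m\mu_m,\qquad\mu_m=\sum_{n\ne b+m}\frac{g_n}{(n-b-m)^e},
\]
where $b=q-a$ and $e=l+\kappa+1$. Each $\mu_m$ is the value at $1$ of a $G$-function. Moreover $\mu_m=[\varphi]^0_{b+m}$ for
\[
\varphi(s)=\sum_n\frac{g_n}{(n-s)^e}=\int_0^1\frac{g(x)(-\log x)^{e-1}}{(e-1)!}\,x^{-s}\frac{dx}x,
\]
the integral formula being valid for $\re s<0$. Take a $G$-operator killing $g(x)(\log x)^{e-1}$. Integration by parts shows that $\varphi$ satisfies the hypothesis of Lemma \ref{lem:recurrence}(b), with $\rho$ given by the boundary terms at $x=1$. Lemma \ref{lem:hadamard} gives $\sum c_m\mu_m\in\bV$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:periods}}

\begin{proof}[All the periods lie in $\bV$]
If $f(X)$ is finite, this is Lemma \ref{lem:compact}. Otherwise $0$ is not an exponent, and we use the notation of Proposition \ref{prop:direction}.

Choose a dense open $U\subset\Gm$ over which $(X,Y)$ is a locally trivial fibration, with Gauss--Manin connections $\cH^j$. For each exponent $\lambda$, choose $z_\lambda\in\Qb$ with direction in the interior of $A$, with $\re(\lambda z_\lambda)>0$, and with modulus larger than that of every point of $\CC\setminus U$. Let $Z$ be the set of these points, and $Y'=Y\cup f^{-1}(Z)$.

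Since $\cH^i$ is regular, all slopes of $\cE\otimes\cH^i$ at infinity equal $1$. Hence $H^0_{dR}(U,\cE\otimes\cH^i)=0$. Restriction to a fibre over $U$ factors through this group. Any de Rham class $\omega$ therefore lifts to $(X,Y')$, and by functoriality we may compute its periods there. Furthermore, the Leray spectral sequence gives
\begin{equation}\label{eq:leray}
H^i_{dR}(X_U,Y'_U,f^*\cE)=H^1_{dR}(U,Z;\cE\otimes\cH^{i-1}).
\end{equation}

A rational class $c$ lies in $H_i(X,Y'\cup X_z;f^{-1}L_K^\vee)$, with $z$ close to $\sigma$. By (F4), its boundary in $H_{i-1}(X_z,Y_z;\QQ)\otimes L_z^\vee$ is a sum of terms $\delta\otimes y_\lambda$. Here $y_\lambda\in L^\vee_K\otimes_K\bS$ belongs to the Stokes summand over $A$ with exponent $-\lambda$.

Transport $\delta$ to the ray $z_\lambda[1,\infty)$ within the sector $A$, and sweep it along this ray with coefficient $y_\lambda$. The resulting chain is a rapid decay cycle relative to $Y'$, and its end at infinity lies over $A$. It thus represents corresponding classes at both ends of \eqref{eq:zigzag}. Subtracting these chains from $c$ leaves a class with zero boundary in $X_z$. That class comes from $H_i(X,Y';f^{-1}L_K^\vee)\otimes_K\bS$, so Lemma \ref{lem:compact} applies to it.

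By \eqref{eq:leray}, the pairing of $\omega$ with one of the swept chains is a sum of terms of two kinds. The boundary terms are products of a classical period and a value $y(z_\lambda)$ with $y\in\cN_E$, and these lie in $\bV$. The other terms are integrals $\int_{z_\lambda}^\infty y\,h\,dz/z$, where $y$ is a coordinate of $y_\lambda$ and $h$ is a period function of $\cH^{i-1}$.

The derivatives of $h$ at algebraic points of $U$ are periods. By (F1)--(F3), $h$ is therefore a $\bG$-linear combination of functions $z^{-a}(\log z)^\kappa g(1/z)$, with $G$-functions $g$ coming from a fundamental matrix of $\cH^{i-1}$ at infinity. By the choice of $z_\lambda$, their radii of convergence exceed $1/|z_\lambda|$. After rescaling $z_\lambda$ to $1$, Proposition \ref{prop:ray} applies.
\end{proof}

\begin{proof}[The ring $\bV$ is contained in $\PE$]
We know that $R\subset\PE$ \cite[\S7]{Sn}, so it suffices to show $\bG\subset\PE$.

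First let $g=\sum g_nx^n$ be a $G$-function killed by a $G$-operator whose leading coefficient has no zero in $0<|x|\le1$. The $E$-function $F=\sum g_nz^n/n!$ has Laplace transform $g(1/x)/x$. The latter is killed by a $G$-operator whose leading coefficient has all its zeros in $|x|<1$. The inverse Fourier transform of that operator kills $F$, and its exponents are among these zeros.

So $y=e^{-z}F$ is killed by an $E$-operator all of whose exponents have negative real part. For $p\in\Qb[z]$, the integral $\int_1^\infty py\,dz$ lies in $\PE$: use the adjoint operator and the triple $(\Gm,\{1\},\mathrm{id})$. The integral $\int_0^1py\,dz$ is an $E$-value. Since
\[
\int_0^\infty z^je^{-z}F(z)\,dz=\frac{d^j}{dx^j}\big(x^jg\big)\Big|_{x=1},
\]
all the numbers $g^{(j)}(1)$ lie in $\PE$.

Now consider the continuation of an arbitrary $G$-function along a path from $0$ to an algebraic point, and let $\Phi$ be a $G$-operator killing it. Cut the path at finitely many algebraic points. Take the first and last steps very short, and each other step shorter than the distance from its starting point to the singularities of $\Phi$.

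For each step, evaluate the Wronskian matrix of the local basis at one end at the other end. For the first and last steps, use the bases at the two endpoints of the path. After rescaling, the case already treated shows that the entries lie in $\PE$, since $\PE$ contains $\log\Qb^\times$. The determinants lie in $\Qb^\times$, because $\Phi$ is Fuchsian with rational local exponents. Hence the connection matrix along the whole path has entries in $\PE$. The value at the endpoint, when finite, is a $\Qb$-linear combination of these entries.
\end{proof}

\section{Conclusion and outlook}\label{sec:conclusion}

The obstruction to a rational structure on rapid decay cohomology is the position of the elementary solutions in $L$. The Stokes constants play no part in it, and $k(2\pi i)$ together with roots of unity always suffices to remove it.

Two questions about the resulting numbers remain. We have not computed the periods of the canonical structure of Theorem \ref{thm:canonical}, whose normalisation differs from that of \cite{Sn}. Nor have we decided whether $\PE=R$. Theorem \ref{thm:periods} turns this into a question about $G$-values alone. In particular, the conjecture that $\bG$ is the ring of classical periods with $\pi$ inverted, discussed in \cite{FR14,FR18}, implies $\PE=R[1/\pi]$.

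\end{document}
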